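# Planar degeneracy of the Landau gauge quark-gluon vertex is incompatible with a running quark mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the operator product expansion and the renormalisation group, we determine the chirality violating part of the transverse quark-gluon vertex of Landau gauge QCD at large momenta. No truncation of the Dyson-Schwinger equations is involved. All four form factors are obtained in closed form. If one quark stays soft, the chromomagnetic coupling is proportional to the non-perturbative scalar function $B(q^2)$ of the quark propagator. As a result the angular dependence of the vertex, which appears weak in numerical solutions, is unbounded. We show that in the continuum limit a planar degenerate vertex, in any polynomial tensor basis, forces $B$ to be constant and so excludes dynamical chiral symmetry breaking. We also obtain (i) the exact continuum-limit effect on the gap equation of freezing the angle between gluon and average quark momentum; (ii) a two-variable prescription for which this defect is absent; and (iii) a colour-independent linear relation between the scalar and tensor form factors.

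## I. Introduction

Dynamical chiral symmetry breaking (D$\chi$SB) is described in functional approaches to QCD by the Dyson-Schwinger equation (DSE) of the quark propagator. Its least known ingredient is the quark-gluon vertex (QGV). In the Landau gauge this vertex has eight transverse form factors, each depending on three invariants, so any reduction in the number of variables is valuable.

The three-gluon vertex admits such a reduction. To good accuracy it depends only on the sum of the squared momenta [1,2], a property called planar degeneracy. A recent one-loop analysis in the Curci-Ferrari model finds mean deviations of at most about 3% for its leading form factor [3].

For the QGV the evidence so far is numerical. Aguilar et al. [4] found a sizeable angular dependence of the tree-level form factor. Wieland and Alkofer [5] solved a quenched 3PI truncation with full kinematics, with the three-gluon vertex enhanced by a factor 1.5. In their variables the angular dependence looks weak, yet freezing the angle changes the quark propagator strongly. They concluded that there is no planar degeneracy. They left open whether a usable two-variable scheme exists, and whether an off-shell Gordon identity lies behind their observation $\Gamma^{(5)}\approx-1.40\,\Gamma^{(6)}$.

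Both they and Heupel and Williams [6] attribute most of the quark mass to the chirality violating couplings. Ferreira and Papavassiliou [7] have shown how the vertex renormalisation constant, which vanishes in the continuum limit, cancels the subdivergences of the quark DSE.

Here we decide the question of planar degeneracy analytically, for any tensor basis and any asymptotically free numbers of colours and flavours. The tools are established ones:

- the operator product expansion (OPE) [8], applied to the quark propagator by Politzer [9];
- its use for a vertex with one soft leg, as in Ref. [10] for the ghost-gluon vertex;
- the link between renormalisability of the gap equation and the vertex at very unequal fermion momenta, due to Curtis and Pennington [11].

The one-loop QGV with a current mass is also known [12]. To our knowledge, the form factors (11), the soft-quark limit (14) and the consequences drawn from them are new.

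Section II fixes the equations and the assumptions, and Sec. III the variables and the basis. Section IV contains the results and their derivations. We conclude in Sec. V. Three appendices supply the algebra.

## II. Dyson-Schwinger equation and ultraviolet input

We work in Euclidean space with Hermitean Dirac matrices, gauge group SU($N_c$), and $N_f$ massless flavours. The quenched theory corresponds to $N_f=0$. We use
$$C'=C_F-\frac{C_A}{2}=-\frac1{2N_c},\qquad \beta_0=\frac{11C_A-2N_f}{3}.$$

The quark propagator is given by $S^{-1}(p)=i\slashed pA(p^2)+B(p^2)$, with $M=B/A$. The gluon propagator $D_{\mu\nu}$ is transverse, with scalar part $D(k^2)=Z(k^2)/k^2$. The QGV $igt^a\Gamma_\mu$ has incoming quark momentum $q$, outgoing quark momentum $p$, and gluon momentum $k=p-q$. We write $\Gamma(e)=e_\mu\Gamma_\mu$, where $e$ runs over three orthonormal vectors with $e\cdot k=0$.

In terms of renormalised functions, the scalar part of the quark DSE in the chiral limit reads
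$$
B(q^2)=\lim_{\Lambda\to\infty}Z_{1F}(\Lambda)\,I(q^2;\Lambda),\qquad
I=g^2C_F\int^{\Lambda}\!\frac{d^4p}{(2\pi)^4}\,D(k^2)\sum_e\tfrac14{\rm tr}\big[\slashed e\,S(p)\,\Gamma(e)\big].\tag{1}
$$

Our derivations rest on three standard assumptions.

**(A1) Asymptotic freedom.** Let $F(Q^2)$ be the tree-level form factor at $p^2=q^2=k^2=Q^2$. Let $\simeq$ denote equality up to relative corrections $O(\alpha_s)$. At large $Q$ the function $A$ tends to a constant, and
$$
\frac{g^2ZF^2}{A^2}\simeq4\pi\alpha_s(Q^2),\qquad
\frac{d\ln F}{d\ln Q^2}\simeq-\frac{3C_A}{4}\frac{\alpha_s}{4\pi},\qquad
Z_{1F}(\Lambda)\simeq F(\Lambda^2).\tag{2}
$$
Hence $Z_{1F}\propto(\ln\Lambda^2)^{-\delta}\to0$, cf. [7]. Here $\delta=3C_A/(4\beta_0)$, which equals $9/44$ for quenched SU(3). Each momentum derivative of a propagator costs one power of $Q$.

**(A2) Operator product expansion.** The OPE holds for the form factors of Landau gauge Green functions. Its coefficients are perturbative and its matrix elements are non-perturbative.

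**(A3) Infrared regularity.** The integral $I$ exists at finite $\Lambda$, and matrix elements with one soft quark are smooth in its momentum. In the broken phase, $B(0)$ and $\langle\bar\psi\psi\rangle$ are finite and non-zero.

The leading OPE coefficients follow from the non-Abelian and the Abelian triangle. With $\bar p=(p+q)/2$ and $\int_\ell=\int d^4\ell/(2\pi)^4$, these are
$$
\begin{aligned}
\Gamma^{\rm na}(e)&=ig^2C_A\int_\ell\gamma_\alpha S(\ell)\gamma_\beta\,D_{\alpha\alpha'}(p-\ell)\,U_{\alpha'\beta'}\,D_{\beta'\beta}(q-\ell),\\
U_{\alpha\beta}&=\delta_{\alpha\beta}\,e\cdot(\bar p-\ell)+k_\alpha e_\beta-e_\alpha k_\beta,
\end{aligned}\tag{3}
$$
$$
\Gamma^{\rm ab}(e)=-g^2C'\int_\ell\gamma_\alpha S(\ell+k)\,\slashed e\,S(\ell)\gamma_\beta\,D_{\alpha\beta}(q-\ell).\tag{4}
$$
The transversality of the gluon propagators has been used in $U$. Appendix B checks signs and normalisation against the second relation in (2).

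## III. Quark-gluon vertex: Kinematical variables and tensor basis

### A. Momentum dependence

Following Ref. [5], we take $k^2$, $\bar p^2$ and $w=k\cdot\bar p/\sqrt{k^2\bar p^2}$ as arguments. The form factors are even in $w$. Planar degeneracy means that they depend only on
$$\mathcal S_0=\frac{k^2+p^2+q^2}{6}=\frac{k^2}{4}+\frac{\bar p^2}{3}.$$

We abbreviate
$$
s=\tfrac12(p^2+q^2),\quad c=p\cdot q,\quad x=k\cdot\bar p=\tfrac12(p^2-q^2),\quad P=p^2q^2=s^2-x^2.\tag{5}
$$
The soft-quark points $q=0$ and $p=0$ lie at $\bar p^2=k^2/4$ and $w=\pm1$.

### B. The basis

Terms with an odd number of Dirac matrices are chirally symmetric ($\chi$S). Terms with an even number are chirality violating ($\chi$V). Put $a\wedge b=\frac12[\slashed a,\slashed b]$ and $u=e\cdot\bar p=e\cdot q$. The $\chi$V tensors of Ref. [5] are then
$$
R^{(5)}=iu,\qquad R^{(6)}=i\,e\wedge k,\qquad R^{(7)}=ix\,e\wedge\bar p,\qquad R^{(8)}=R^{(7)}-iu\,k\wedge\bar p,\tag{6}
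$$
and $\Gamma^{\chi V}=\sum_{i=5}^8\Gamma^{(i)}R^{(i)}$.

The last three tensors become proportional as $q\to0$. Near this point it is better to insert $\bar p=q+k/2$ and write
$$
\Gamma^{\chi V}=i\,\big(b_1u+b_2\,e\wedge k+b_3\,e\wedge q+b_4\,u\,k\wedge q\big),\tag{7}
$$
$$
b_1=\Gamma^{(5)},\quad b_2=\Gamma^{(6)}+\tfrac x2\big(\Gamma^{(7)}+\Gamma^{(8)}\big),\quad b_3=x\big(\Gamma^{(7)}+\Gamma^{(8)}\big),\quad b_4=-\Gamma^{(8)}.\tag{8}
$$
The function $b_2$ is the effective chromomagnetic coupling.

## IV. Analytical results

### A. The form factors at large momenta

Let $p^2$, $q^2$ and $k^2$ all be of order $Q^2\to\infty$. The OPE coefficients of the massless theory conserve chirality, so $\Gamma^{\chi V}$ requires a chirality-odd scalar operator. The only one of dimension three is $\bar\psi\psi$, and the next ones have dimension five.

The leading coefficient is obtained by making one internal quark line soft and replacing its integrated propagator by $\sigma=-\langle\bar\psi\psi\rangle/(4N_c)$. For the propagator this gives $M(Q^2)\simeq3C_Fg^2\sigma/Q^2$, with $g$ and $\sigma$ taken at the scale $Q$ [9].

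For the vertex, define
$$\gamma^p_\alpha=\gamma_\alpha-\frac{p_\alpha\slashed p}{p^2},\qquad \slashed a_p=a\cdot\gamma^p,$$
and likewise for $q$. The diagram (3) has one quark line and the diagram (4) has two. In the latter we use $i\slashed e\slashed k=R^{(6)}$ and $\gamma_\alpha R^{(6)}\gamma_\alpha=0$. The three terms add up to
$$
\Gamma^{\chi V}\simeq\kappa\left[\frac{iC_A}{P}\Big(u\,\gamma^p\!\cdot\gamma^q+\slashed k_p\slashed e_q-\slashed e_p\slashed k_q\Big)
+\frac{C'}{k^2}\left(\frac{\slashed pR^{(6)}\slashed p}{p^4}+\frac{\slashed qR^{(6)}\slashed q}{q^4}\right)\right],\tag{9}
$$
with $\kappa=g^2\sigma$ at lowest order.

The ratio $\Gamma^{\chi V}/F$ is renormalisation group invariant. Evaluating it at $\mu=Q$ resums the leading logarithms and gives
$$
\kappa=\frac{F(Q^2)\,Q^2M(Q^2)}{3C_F}\ \propto\ (\ln Q^2)^{\,3C_F/\beta_0-1-\delta}.\tag{10}
$$

Decomposing (9) in the basis (6), as done in Appendix A, we find
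$$
\begin{aligned}
\Gamma^{(5)}&=\frac{\kappa}{P^2}\;C_A\,(2P+2sc-c^2),\\
\Gamma^{(6)}&=\frac{\kappa}{P^2}\Big[-C_A(P+sc)+2C'c\,\frac{s^2+x^2}{k^2}\Big],\\
\Gamma^{(7)}&=\frac{\kappa}{P^2}\Big[C_Ac+4C's\Big],\\
\Gamma^{(8)}&=\frac{\kappa}{P^2}\Big[C_Ac-4C'\,\frac{s^2+x^2}{k^2}\Big].
\end{aligned}\tag{11}
$$
Compared with the generic size of these terms, the corrections are $O(\alpha_s)$ and $O(\Lambda^2_{\rm QCD}/Q^2)$. The error is uniform on compact sets of non-exceptional momentum ratios.

Thus $\Gamma^{(5,6)}\sim Q^{-4}$ and $\Gamma^{(7,8)}\sim Q^{-6}$. For quenched SU(3) both are multiplied by $(\ln Q^2)^{-37/44}$. These laws replace the fitted powers of Ref. [5]. At the symmetric point, for $N_c=3$,
$$
\big(\Gamma^{(5)},\,\Gamma^{(6)},\,Q^2\Gamma^{(7)},\,Q^2\Gamma^{(8)}\big)\simeq\Big(\tfrac{33}{16},\,-\tfrac76,\,\tfrac5{24},\,\tfrac{13}{24}\Big)\frac{FM}{Q^2}.
$$

### B. The vertex with one soft quark

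Now let $k\to\infty$ at fixed $q$, which may lie in the deep infrared. The two hard fields are expanded in colour-triplet operators with fermion number one and ghost number zero. Up to dimension $5/2$ these are $\psi$, $\partial_\beta\psi$ and $igA_\beta\psi$.

The amputated matrix elements of the first two are $1$ and $iq_\beta$, so they contribute only to the $\chi$S part. The leading $\chi$V term therefore comes from the amputated matrix element $\Sigma_\beta(q)$ of $igA_\beta\psi$. This is the full quark self-energy with its bare Dirac matrix $\gamma_\beta$ removed.

The $\chi$V part of $\Sigma_\beta$ has a spin-1/2 and a spin-3/2 component:
$$
\Sigma_\beta^{\chi V}(q)=\tfrac14\gamma_\beta\,B(q^2)+\big(q_\beta\slashed q-\tfrac14q^2\gamma_\beta\big)H(q^2).\tag{12}
$$
The first coefficient is exactly the propagator function $B$. Indeed, $(\slashed\partial+ig\slashed A)\psi$ is the equation-of-motion operator, whose amputated matrix element is $S^{-1}(q)$. It needs no renormalisation beyond that of the field.

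The second coefficient depends on the scale $\mu$ at which the operator is renormalised. Appendix B shows that, relative to $B$,
$$
H\propto\alpha_s(\mu^2)^{d/\beta_0},\qquad d=C_F+\frac{C_A}{2}>0.
$$

The leading coefficient function follows from (3) and (4), with $\ell$ and $q-\ell$ soft. The soft part of each diagram is $\Sigma_\beta/C_F$. In (3), only the term $-e_\alpha k_\beta$ of $U$ survives at leading power. Hence
$$
\Gamma(e)\supset-\frac1{C_Fk^2}\Big[iC_A\,\slashed e\,k_\beta+C'\gamma_\beta R^{(6)}\Big]\Sigma_\beta(q).\tag{13}
$$

We insert (12) and choose $\mu=|k|$, so that the coefficient function contains no large logarithms. Since $\Gamma/F(k^2)$ and $B(q^2)/A(k^2)$ are renormalisation group invariant, the result in an arbitrary normalisation is
$$
\Gamma^{\chi V}\simeq-\rho\left\{\frac{C_A}{4}B(q^2)\,R^{(6)}+H(q^2)\Big[iC_A\slashed e\big(k\cdot q\,\slashed q-\tfrac14q^2\slashed k\big)+C'\slashed qR^{(6)}\slashed q\Big]\right\},\tag{14}
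$$
where
$$
\rho=\frac{F(k^2)}{C_F\,A(k^2)\,k^2}.
$$
Operators of higher dimension contribute $O(k^{-2})$, up to logarithms. In the form (7), the result reads
$$
\begin{aligned}
b_1&\simeq-\rho\,C_A\,k\cdot q\,H,& b_2&\simeq-\rho\big[\tfrac14C_AB+(C'-\tfrac14C_A)\,q^2H\big],\\
b_3&\simeq-\rho\,(C_A-2C')\,k\cdot q\,H,& b_4&\simeq-2\rho\,C'H .
\end{aligned}\tag{15}
$$

The $H$ terms in (14) vanish at $q=0$ and on averaging over the direction of $q$. They are also suppressed by $\alpha_s(k^2)^{d/\beta_0}$. What remains is a purely chromomagnetic vertex with
$$b_2\simeq-\frac{C_A}{4C_F}\,\frac{F(k^2)}{A(k^2)}\,\frac{B(q^2)}{k^2}.$$
It contains the full non-perturbative $B(q^2)$ and carries no factor of $\alpha_s$. This vertex decreases like $1/|k|$, whereas (9) decreases like $1/|k|^3$.

The two expansions can be checked against each other for $\Lambda_{\rm QCD}\ll|q|\ll|k|$. There, at lowest order, $B=3C_Fg^2\sigma/q^2$ and $H=-B/(3q^2)$. With these values, all four entries of (15) agree with the corresponding limit of (8) and (11). Section IV F gives a second check of the coefficient of $B$.

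### C. On the angular dependence of the vertex form factors

Consider the configurations $\bar p^2=k^2/4$, where $c=0$ and $P=k^4(1-w^2)/4$. At fixed $|w|<1$, Eq. (11) becomes
$$
\Gamma^{(6)}\simeq-\tfrac12\Gamma^{(5)}\simeq-\frac{4C_A}{3C_F}\,\frac{F(k^2)M(k^2)}{k^2\,(1-w^2)}.\tag{16}
$$
At $w=1$ one has $q=0$, and (14) applies instead. At $w=0$ one has $b_2=\Gamma^{(6)}$. Therefore
$$
\frac{b_2(w=1)}{b_2(w=0)}\simeq\frac3{16}\,\frac{B(0)}{B(k^2)}.\tag{17}
$$

The two points have the same $k^2$, $\bar p^2$ and $\mathcal S_0$. Nevertheless the ratio grows like $k^2$, up to logarithms. Inserting the propagator fits of Ref. [5] gives roughly 70 at $|k|=10$ GeV. The weak ultraviolet $w$ dependence reported there thus cannot persist near $\bar p^2=k^2/4$.

No change of basis removes this effect. Let $\tilde\Gamma=\sum_if_i(k^2,\bar p^2)\,T_i$, where the $f_i$ are arbitrary and the $T_i$ are covariant tensors, polynomial of degree at most $\nu$ in $\bar p$. This class includes every planar degenerate vertex. Define
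$$\|\Gamma\|^2=\sum_e\tfrac14{\rm tr}\,\big[\Gamma(e)^\dagger\Gamma(e)\big].$$

At fixed $k$ and $\bar p^2$, the quantity $\|\tilde\Gamma\|^2$ is a trigonometric polynomial of degree at most $2\nu$ in the angle between $k$ and $\bar p$. By covariance it is even in this angle, so it is a polynomial of degree at most $2\nu$ in $w$. Chebyshev's inequality bounds such a polynomial at $w=1$ by $(2+\sqrt3)^{2\nu}\le16^\nu$ times its maximal modulus on $|w|\le\frac12$. Hence
$$\|\tilde\Gamma\|_{w=1}\le4^\nu\max_{|w|\le1/2}\|\tilde\Gamma\|.$$

Suppose that $\|\tilde\Gamma-\Gamma^{\chi V}\|\le\Delta\,\|\Gamma^{\chi V}\|$ for all $w$ at $\bar p^2=k^2/4$, with $\Delta<1$. The triangle inequality then gives
$$
1-\Delta\ \le\ 2\cdot4^\nu\,\frac{\max_{|w|\le1/2}\|\Gamma^{\chi V}\|}{\|\Gamma^{\chi V}\|_{w=1}}\ =\ O\!\left(\frac{B(k^2)}{B(0)}\right),\tag{18}
$$
where the last step uses (9) and (14). *In every polynomial basis, the smallest attainable maximal relative error of a $w$-independent description of $\Gamma^{\chi V}$ tends to 100%, and it does so like a power of $k$.*

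### D. A relation between vertex form factors

In (11), the $C_A$ terms and the $C'$ terms separately satisfy
$$
\Gamma^{(5)}+2\,\Gamma^{(6)}+(p\cdot q)\,\Gamma^{(8)}=0.\tag{19}
$$
This off-shell relation between scalar and tensor couplings is independent of $N_c$, $N_f$ and the condensate. It holds at leading order in $\alpha_s$ for all non-exceptional hard momenta.

It extends to the soft-quark region. By (8), its left-hand side equals $b_1+2b_2-b_3-c\,b_4$. According to (15), the leading terms, of order $1/|k|$, cancel in this combination for any $H$.

The non-Abelian terms obey in addition $\Gamma^{(7)}=\Gamma^{(8)}$. For a small fixed ratio $k^2/\bar p^2$, Eq. (11) gives
$$
\frac{\Gamma^{(5)}}{\Gamma^{(6)}}\simeq-\frac32\left(1+\frac{\bar p^2}{2N_c^2\,k^2}\right)^{-1},\tag{20}
$$
where the second term in the bracket is the Abelian contribution. For $N_c=3$ the Abelian diagram therefore dominates $\Gamma^{(6)}$ when $k^2\lesssim\bar p^2/18$.

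The non-Abelian predictions can be compared with Ref. [5]. Its soft-gluon fits give, for $\bar p^2\to\infty$,
$$\frac{\Gamma^{(5)}}{\Gamma^{(6)}}\to-\frac{3.34}{2.38}\left(\frac{0.731}{0.714}\right)^{9/4}=-1.48,$$
close to $-3/2$. It also reports $\Gamma^{(7)}\approx\Gamma^{(8)}$ in that limit. The relation $\Gamma^{(5)}\approx\Gamma^{(6)}$ stated in its text agrees neither with those fits nor with (20).

The ratio is not a universal constant. Its non-Abelian value is $-2+c^2/(P+sc)$, which equals $-11/6$ at the symmetric point. For $\bar p\to0$, Eq. (11) even predicts a negative $\Gamma^{(5)}$ at sufficiently large $k^2$, which the fits of Ref. [5] do not show. The sub-GeV value $-1.40$ lies outside the range of the OPE.

### E. Planar degeneracy and the quark propagator

The $\chi$V form factors are small in the ultraviolet, so one might hope that their angular dependence is harmless. We now show that it is indispensable. The argument does not use the OPE of the vertex.

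Let $\Gamma_\mu=\sum_if_i(\mathcal S_0)\,T_{i\mu}(p,q)$, with finitely many polynomial tensors $T_i$ and arbitrary functions $f_i$. Put $Q^2=3\mathcal S_0$. Besides (A1) and the existence of $I$ at finite cutoff, we require for some $0<\epsilon<1$ that

- the transverse $\chi$S part grows at most logarithmically with $Q$;
- the transverse $\chi$V part and $M(Q^2)/Q$ are $O(Q^{-\epsilon})$.

*Under these conditions, Eq. (1) implies*
$$
B(q^2)=B(0)\qquad\text{for all }q^2.\tag{21}
$$

To prove this, substitute $p=\ell+q/2$, so that $Q^2=\ell^2+\frac34q^2$. Use $Q$ and $n=\ell/|\ell|$ as integration variables. The measure becomes
$$d^4p=\big(Q^2-\tfrac34q^2\big)\,Q\,dQ\,d\Omega_n.$$

Only the products $S^{\chi S}\Gamma^{\chi V}$ and $S^{\chi V}\Gamma^{\chi S}$ survive the trace. Both are $O(Q^{-1-\epsilon})$, up to logarithms. Together with $D=O(Q^{-2})$, this bounds the radial integrand of $I$ by $Q^{-\epsilon}$, up to logarithms.

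Now compare the integrands for external momenta $q$ and $0$ at equal $Q$ and $n$. The momenta differ by $O(|q|)$, while the values of the $f_i$ are identical. By (A1), the propagators and the measure change by $O(|q|/Q)$ times their bounds.

The same holds for the vertex. On the surface $3\mathcal S_0=Q^2$, regard its transverse part as a function of $(p,q)/Q$ in the region $|q|\le Q/4$, where $k\neq0$. It then belongs to a finite-dimensional space of smooth functions that does not depend on $Q$. All norms on such a space are equivalent, so the gradient is bounded by a constant times the maximum. This applies to the $\chi$S and $\chi$V parts separately.

The difference of the two integrands is therefore $O(|q|\,Q^{-1-\epsilon})$ up to logarithms, which is integrable. Shifting the cutoff surface by $O(|q|)$ changes $I$ by $O(\Lambda^{-\epsilon})$, again up to logarithms. Consequently $I(q^2;\Lambda)-I(0;\Lambda)$ has a finite limit. Multiplying by $Z_{1F}\to0$ gives (21).

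A bare mass term cancels in the difference, so (21) holds for massive quarks as well. In the chiral limit $B$ must vanish at large momentum, and hence $B\equiv0$. *A planar degenerate QGV admits neither D$\chi$SB nor a logarithmically running quark mass.*

This statement concerns the unmodified DSE in the continuum limit. It does not apply to models in which $Z_{1F}$ is replaced by a momentum-dependent function, as in Ref. [13].

### F. Comparing two-variable approximations

We finally keep the exact chiral-limit propagators in (1), but evaluate the exact form factors at a substitute point depending on only two variables. The tensors stay at the true momenta. For a frozen $w$, this is the test labelled "full vertex" in Ref. [5].

Call the resulting right-hand side $B_{\rm out}$. Since $Z_{1F}\to0$, only the divergent part of $I$ matters. It comes from $|p|\gg|q|$, that is, from the soft-quark region.

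The term $S^{\chi V}\Gamma^{\chi S}$ never contributes to the divergence. Up to logarithms, $B(p^2)=O(p^{-2})$ and the $\chi$S vertex is bounded for all prescriptions considered here (Appendix C).

**Fixed $w=w_0$ with $|w_0|<1$.** For $|p|\to\infty$ one has $\bar p^2/k^2\to1/4$. The substitute point then has quark virtualities $k^2(1\pm w_0)/2$ and is non-exceptional. By (11), the substituted $\chi$V vertex is $O(|k|^{-3})$ up to logarithms. Thus $I$ converges, and $B_{\rm out}=0$.

In the remaining cases the substitute point is itself a soft-quark point. We mark its variables by a prime. By (8), the substituted vertex has the coefficients
$$
b_1',\qquad b_2'+\frac{x-x'}{2x'}\,b_3',\qquad\frac{x}{x'}\,b_3',\qquad b_4'.
$$

**Fixed $w=\pm1$.** By evenness we may take $w=1$. Then $q'=(|\bar p|-|k|/2)\,\hat k$ with $\hat k=k/|k|$, so that
$$q'^2=(\hat k\cdot q)^2+O(1/|k|).$$
Moreover $x-x'=O(1)$, $x'\sim k^2/2$ and $b'_3=O(1/|k|)$. The extra term in $b_2$ is therefore $O(|k|^{-3})$, which is a power correction.

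**Fixed angle $\theta$ between $p$ and $q$, with $p^2$ and $q^2$ kept.** Here $x'=x$, $q'^2=q^2$ and $k'^2=k^2(1+O(1/|k|))$. There is no extra term.

In both cases the vertex is $-\frac14C_A\,\rho\,B(q'^2)\,R^{(6)}$. The omitted terms are suppressed by $\alpha_s$, by $\alpha_s^{d/\beta_0}$ or by $1/|k|$. The same is true for the unapproximated vertex, with $q'=q$.

At large $p$ we have $S(p)\to-i\slashed k/(Ak^2)$, and
$$\sum_e\slashed e\,(-i\slashed k)\,R^{(6)}=-3k^2.$$
Let $\langle\cdot\rangle$ denote the average over $\hat k$. Using (2), we obtain
$$
\begin{aligned}
I&=\langle B(q'^2)\rangle\int^{\Lambda^2}\!d\ln k^2\;\frac{3C_A}{4}\,\frac{g^2ZF}{16\pi^2A^2}+\dots\\
&=\langle B(q'^2)\rangle\int^{\Lambda^2}\!d\Big(\frac1F\Big)+\dots\ =\ \frac{\langle B(q'^2)\rangle}{F(\Lambda^2)}+o\Big(\frac1{F(\Lambda^2)}\Big).
\end{aligned}\tag{22}
$$
Since $Z_{1F}\simeq F(\Lambda^2)$, it follows that
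$$
B_{\rm out}(q^2)=\langle B(q'^2)\rangle.\tag{23}
$$

For the unapproximated vertex this returns $B(q^2)$, as it must. This independently confirms the coefficient $C_A/(4C_F)$ in (14). All cases are collected in Table I.

**Table I.** Continuum limit of the right-hand side of the gap equation.

| Vertex used in Eq. (1) | $B_{\rm out}(q^2)$ |
|---|---|
| full kinematics | $B(q^2)$ |
| $\chi$S part only | $0$ |
| $w$ frozen, $w_0^2<1$ | $0$ |
| $w$ frozen, $w_0^2=1$ | $\frac2\pi\int_{-1}^1dz\,\sqrt{1-z^2}\,B(q^2z^2)$ |
| $\theta$ frozen at fixed $p^2$, $q^2$ | $B(q^2)$ |

For $w_0^2=1$ the value at $q=0$ is exact, but the ultraviolet tail is wrong. Substituting $t=|q|z$ gives
$$
B_{\rm out}(q^2)\to\frac{4}{\pi|q|}\int_0^\infty dt\,B(t^2),\tag{24}
$$
which decreases like $1/|q|$ instead of $1/q^2$.

These are the two failures seen in Ref. [5]: a propagator that is too small, or one that decreases too slowly. The importance of $w=\pm1$ observed there is explained as well. The comparison is qualitative, because that calculation has a finite cutoff and an enhanced three-gluon vertex.

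The limit is approached slowly. For $w_0^2<1$, the output vanishes like $(\ln\Lambda^2)^{-\delta}$. For the full vertex, Eq. (22) shows that at leading-logarithmic accuracy the hard shell $\mu<|p|<\Lambda$ supplies the fraction $1-F(\Lambda^2)/F(\mu^2)$ of $B$. The share of the $\chi$V couplings, about three quarters or more in Refs. [5,6], thus depends on the cutoff. It tends to one in the continuum limit.

The last line of Table I shows that a two-variable scheme need not have these defects. The variables to keep are the two quark virtualities. This is consistent with the mild $\theta$ dependence of the non-classical form factors found in Ref. [4].

## V. Conclusions

We have obtained the $\chi$V part of the Landau gauge QGV in closed form for large non-exceptional momenta, Eq. (11), and for one soft quark, Eq. (14). The two regimes differ by two powers of the hard momentum. The angular dependence is therefore unbounded, and no polynomial basis can hide it.

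The soft-quark region is also the only one that contributes to the quark mass in the continuum limit of the gap equation. A planar degenerate vertex cannot resolve this region and yields a constant $B$. The absence of planar degeneracy, previously inferred from truncated numerical solutions, is thus required by asymptotic freedom together with D$\chi$SB.

The results hold under the assumptions (A1)–(A3) and are asymptotic. They do not determine the form factors when all momenta are below one GeV. Freezing $\theta$ passes a necessary test that freezing $w$ fails, but its accuracy in a self-consistent solution at finite cutoff has to be established numerically. The ratio (17) and the relation (19) contain no free parameters and can be tested in such solutions or on the lattice.

## Appendix A: Decomposition in the tensor basis

Let $a_p$ denote the part of a vector $a$ transverse to $p$. Then
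$$
k_p=-q+\frac{c}{p^2}\,p,\qquad k_q=p-\frac c{q^2}\,q,\qquad e_p=e-\frac u{p^2}\,p,\qquad e_q=e-\frac u{q^2}\,q.
$$
We also have $p\wedge q=k\wedge\bar p$ and $q^2p-p^2q=sk-2x\bar p$. With $\slashed a\slashed b=a\cdot b+a\wedge b$, one finds
$$
\begin{aligned}
\gamma^p\!\cdot\gamma^q&=2+\frac{c^2}{P}+\frac cP\,k\wedge\bar p,\\
k_p\cdot e_q-e_p\cdot k_q&=\frac{2u\,(sc-c^2)}{P},\\
k_p\wedge e_q-e_p\wedge k_q&=-\Big(1+\frac{sc}P\Big)e\wedge k+\frac{2c}{P}\big(x\,e\wedge\bar p-u\,k\wedge\bar p\big).
\end{aligned}
$$
Since $iu\,k\wedge\bar p=R^{(7)}-R^{(8)}$, these combine to
$$
i\big(u\,\gamma^p\!\cdot\gamma^q+\slashed k_p\slashed e_q-\slashed e_p\slashed k_q\big)
=\Big(2+\frac{2sc-c^2}{P}\Big)R^{(5)}-\Big(1+\frac{sc}P\Big)R^{(6)}+\frac cP\big(R^{(7)}+R^{(8)}\big).
$$

For the Abelian terms we use, for any vector $a$,
$$\slashed a\,(e\wedge k)\,\slashed a=a^2\,e\wedge k-2\,(k\cdot a)\,e\wedge a+2\,(e\cdot a)\,k\wedge a.$$
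The choice $a=q$ leads from (14) to (15). Inserting $p,q=\bar p\pm k/2$ gives
$$
\begin{aligned}
\slashed pR^{(6)}\slashed p&=cR^{(6)}-2R^{(8)}-ik^2\,e\wedge\bar p,\\
\slashed qR^{(6)}\slashed q&=cR^{(6)}-2R^{(8)}+ik^2\,e\wedge\bar p.
\end{aligned}
$$
Finally,
$$\frac1{p^4}+\frac1{q^4}=\frac{2(s^2+x^2)}{P^2},\qquad \frac1{p^4}-\frac1{q^4}=-\frac{4sx}{P^2}.$$
Together these relations give (11).

## Appendix B: Anomalous dimension of the spin-3/2 operator

The one-particle irreducible matrix element of $igA_\alpha\psi$ with one quark and one gluon is $igt^aW_{\alpha\mu}$. At one loop it is given by (3) and (4) with the leftmost $\gamma_\alpha$ removed.

For large $\ell$ we average with $\ell_\mu\ell_\nu\to\frac14\ell^2\delta_{\mu\nu}$. The ultraviolet logarithm at external scale $Q$ is
$$
W_{\alpha\mu}=\delta_{\alpha\mu}-\frac{\alpha_s}{4\pi}\ln\frac{\mu^2}{Q^2}\Big[C'\big(\tfrac12\gamma_\mu\gamma_\alpha+\tfrac14\gamma_\alpha\gamma_\mu\big)+\frac{C_A}4\big(\gamma_\mu\gamma_\alpha-\delta_{\alpha\mu}\big)\Big].
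$$

Multiplying from the left by $\gamma_\alpha$ projects on spin 1/2 and gives
$$\gamma_\mu\Big[1+\frac{3C_A}4\,\frac{\alpha_s}{4\pi}\ln\frac{\mu^2}{Q^2}\Big],$$
in agreement with (2).

Multiplying by a row spinor $\xi_\alpha$ with $\xi_\alpha\gamma_\alpha=0$ projects on spin 3/2. Since $\xi_\alpha\gamma_\mu\gamma_\alpha=2\xi_\mu$, the result is
$$\xi_\mu\Big[1-\Big(C'+\frac{C_A}4\Big)\frac{\alpha_s}{4\pi}\ln\frac{\mu^2}{Q^2}\Big].$$

Field and coupling renormalisations are common to both components. Mixing with $\partial_\alpha\psi$ does not affect the $\chi$V matrix elements. The ratio of the two components therefore obeys
$$\frac{d\ln(H/B)}{d\ln\mu^2}\simeq-(C_A+C')\,\frac{\alpha_s}{4\pi}.$$
This gives $H/B\propto\alpha_s^{d/\beta_0}$ with $d=C_A+C'=C_F+C_A/2$.

## Appendix C: The chirally symmetric form factors

The $\chi$S tensors of Ref. [5] are
$$R^{(1)}=\slashed e,\qquad R^{(2)}=e\wedge\bar p\wedge k,\qquad R^{(3)}=u\,\slashed{\bar p},\qquad R^{(4)}=x\,(x\slashed e-u\slashed k),$$
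where the triple wedge denotes the antisymmetrised product. Hence
$$\Gamma^{\chi S}=a_1\slashed e+a_2\,u\slashed k+a_3\,u\slashed q+a_4\,e\wedge q\wedge k,$$
with
$$a_1=\Gamma^{(1)}+x^2\Gamma^{(4)},\quad a_2=\tfrac12\Gamma^{(3)}-x\Gamma^{(4)},\quad a_3=\Gamma^{(3)},\quad a_4=\Gamma^{(2)}.$$

All estimates below hold up to logarithms. In the soft-quark OPE the operator $\psi$ contributes only to $a_1$, and all other operators contribute $O(1/|k|)$ to the vertex. Therefore
$$a_1=O(1),\qquad a_2,\,a_4=O(k^{-2}),\qquad a_3=O(1/|k|),$$
and $\Gamma^{(4)}=(a_3/2-a_2)/x=O(|k|^{-3})$.

For frozen $\theta$ one has $x'=x$, so the substituted coefficients are simply the $a_i'$. For $w_0^2=1$ one has $x-x'=O(1)$. This changes $a_1$ by $O(1/|k|)$ and $a_2$ by $O(|k|^{-3})$. For $w_0^2<1$ the substitute point is non-exceptional, and dimensional analysis applies. In all three cases the substituted $\chi$S vertex is $O(1)$.

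## References

[1] G. Eichmann, R. Williams, R. Alkofer, M. Vujinovic, Phys. Rev. D 89 (2014) 105014.

[2] F. Pinto-Gómez, F. De Soto, M. N. Ferreira, J. Papavassiliou, J. Rodríguez-Quintero, Phys. Lett. B 838 (2023) 137737.

[3] D. O. R. Azevedo, N. Barrios, M. Peláez, N. Wschebor, *Three-gluon vertex planar degeneracy: a perturbative explanation*, arXiv:2611.14896.

[4] A. C. Aguilar, M. N. Ferreira, G. T. Linhares, B. M. Oliveira, J. Papavassiliou, Eur. Phys. J. C 84 (2024) 1231, arXiv:2408.15370.

[5] G. Wieland, R. Alkofer, *No planar degeneracy for the Landau gauge quark-gluon vertex*, arXiv:2604.20235.

[6] W. Heupel, R. Williams, *The axial-vector Ward–Takahashi identity from the nPI effective action: quarks, the massless pion, and chromomagnetic mass generation*, arXiv:2612.48456.

[7] M. N. Ferreira, J. Papavassiliou, *Multiplicative renormalization of the quark-sector Schwinger-Dyson equations*, arXiv:2612.11234.

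[8] K. G. Wilson, Phys. Rev. 179 (1969) 1499; M. A. Shifman, A. I. Vainshtein, V. I. Zakharov, Nucl. Phys. B 147 (1979) 385.

[9] H. D. Politzer, Nucl. Phys. B 117 (1976) 397.

[10] Ph. Boucaud, D. Dudal, J. P. Leroy, O. Pène, J. Rodríguez-Quintero, JHEP 12 (2011) 018, arXiv:1109.3803.

[11] D. C. Curtis, M. R. Pennington, Phys. Rev. D 42 (1990) 4165.

[12] A. I. Davydychev, P. Osland, L. Saks, Phys. Rev. D 63 (2001) 014022; R. Bermudez, L. Albino, L. X. Gutiérrez-Guerrero, M. E. Tejeda-Yeomans, A. Bashir, Phys. Rev. D 95 (2017) 034041.

[13] A. C. Aguilar, J. C. Cardona, M. N. Ferreira, J. Papavassiliou, Phys. Rev. D 98 (2018) 014002, arXiv:1804.04229.
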